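# The Excluded Minors for the Class of Bicircular Matroids Have at Most Nine Elements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every excluded minor for the class of bicircular matroids has at most nine elements. DeVos, Funk, Goddyn, and Royle had bounded the size by 121. They also found by computer that exactly twenty-seven excluded minors have at most nine elements, and conjectured that there are no others. Our result confirms their conjecture. The proof uses cyclic flats to assign vertices to a putative larger excluded minor. We show that such a matroid must be transversal, and then rule it out by modifying its presentations.

## 1 Introduction

A set of edges of a graph $G$ is independent in the *bicircular matroid* $B(G)$ if each of its components contains at most one cycle. The circuits of $B(G)$ are called *bicycles*. These matroids were introduced by Simões-Pereira [12] and studied by Matthews [9]. When matroid loops are permitted, as they are here, they form a minor-closed class.

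DeVos, Funk, Goddyn, and Royle [5] proved that this class has finitely many excluded minors. They showed that each has rank $r\le 9$ and at most $3\binom r2+r+4\le 121$ elements. We prove the following.

**Theorem 1.** *Every excluded minor for the class of bicircular matroids has at most nine elements.*

Using the catalogue of Mayhew and Royle [10], the authors of [5] determined all excluded minors on at most nine elements. There are twenty-seven, and they conjectured that no others exist. Theorem 1 settles this.

**Corollary 2.** *A matroid is bicircular if and only if it has no minor isomorphic to one of the twenty-seven matroids in the appendix of [5].*

The corollary relies on that computation. The proof of Theorem 1 uses no computer, and takes from [5] only a connectivity lemma.

The bound in [5] is the best published one that we know. A finiteness theorem was announced earlier by DeVos and Goddyn, but its proof did not appear (see [6]). We recall a bound of fewer than sixteen elements being quoted from unpublished work of DeVos, Goddyn, Mayhew, and Royle, but know of no written proof.

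The argument in [5] assembles a graph from graphs representing minors. It depends on the description of equivalent representations due to Wagner [13] and to Coullard, del Greco, and Wagner [4], and it needs large rank. We work instead with the function $\beta$ from the theory of transversal matroids, which goes back to Mason [8], Brualdi and Dinolt [3], and Ingleton [7]; see [2]. Recognising vertices by their cocircuits is also an established idea [6, 13]. Our starting point is that $\beta$ gives an excluded minor $N$ a canonical vertex set, even when $N$ is not transversal. These vertices can be followed into every single-element minor.

Section 2 develops the tools. In Section 3 we fix an excluded minor $N$ with at least ten elements, and in Section 4 we describe a natural order on its vertices. Section 5 shows that $N$ is transversal, and Section 6 shows that it cannot be. Undefined terminology follows Oxley [11].

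## 2 Presentations

### 2.1 Hypergraphs

Each edge of a *hypergraph* $H$ has a set of ends in the vertex set $V$. An edge is a *loop* if it has one end, a *link* if it has two, and a *hyperedge* if it has more. A *graph* has no hyperedges. Edges without ends represent matroid loops. A *digon* is a pair of links with the same ends. The degree of a vertex is its number of incident edges, so a loop counts once. We write $V(X)$ for the set of ends of the edges in $X$, and $H-v$ for the result of deleting $v$ and its incident edges.

A set $X$ is independent in the transversal matroid $B(H)$ if $|V(Y)|\ge|Y|$ for all $Y\subseteq X$. We call $H$ a *presentation* of $M$ if $B(H)=M$ and $|V|=r(M)$. A *graph for* $M$ is a presentation that is a graph. A set is *cyclic* if it is a union of circuits, and $X^\circ$ is the largest cyclic subset of $X$. Two sets are *skew* if the rank of their union is the sum of their ranks.

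We use the following standard facts.

- Every transversal matroid has a presentation, and every bicircular matroid has a graph. In a presentation, $r(X)=|V(X)|$ for cyclic $X$.
- Contracting a link identifies its ends. Contracting a loop at $u$ removes $u$ from every edge. Contracting a cyclic set $F$ removes $V(F)$ from every edge.
- If $e$ is a coloop of $B(H-v)$, then adding $v$ to the ends of $e$ does not change $B(H)$ (Bondy and Welsh [1]).

### 2.2 The vertices of a matroid

For a matroid $M$ on $E$, define $\beta=\beta_M$ on cyclic sets by requiring
$$\sum_{Y\supseteq X}\beta(Y)=r(M)-r(X)\qquad\text{for every cyclic }X.$$
Clearly $\beta_M(Y)=\beta_{M/Y}(\emptyset)$, and $\beta(Y)=1$ when $Y$ is a cyclic hyperplane.

Call $M$ *tame* if $\beta(Y)\ge0$ for all $Y\ne\emptyset$. In that case create, for each cyclic $Y$, exactly $\max(0,\beta(Y))$ *vertices* $v$ with *core* $F_v=Y$. Let $V$ be the set of vertices, and put
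$$k=\max(0,-\beta(\emptyset)),\qquad A_v=E-F_v,\qquad \Lambda(X)=\{v:X\not\subseteq F_v\}.$$
Then
$$|V|=r(M)+k,\qquad |\Lambda(X)|=r(X)+k\quad\text{for non-empty cyclic }X. \tag{1}$$

Write $u\le v$, and say that $v$ is *above* $u$, if $F_u\supseteq F_v$. Distinct vertices with the same core are *tied*. Put
$$D_v=\{u:u\le v\},\qquad d(v)=r^*(M/F_v)+1,\qquad \lambda(e)=|\Lambda(e)|-k.$$
Then $|D_v|=r(M)-r(F_v)$ and $|A_v|=d(v)+|D_v|-1$. A vertex $v$ is *regular* if $D_v=\{v\}$. If $M$ is cosimple, then $d(v)\ge3$ for every $v$, because a cosimple matroid of positive rank has corank at least two.

**Proposition 2.1.** *If $H$ presents $M$, then $M$ is tame and $k=0$. The vertices of $M$ may be identified with those of $H$ so that $F_v=E(H-v)^\circ$. Each core is a flat, $D_v=V-V(F_v)$, and $\Lambda(e)$ consists of the vertices above some end of $e$.*

*Proof.* A cyclic set $X$ lies in $E(H-v)^\circ$ for exactly the $r(M)-r(X)$ vertices $v\notin V(X)$. This gives the identification and the formula for $D_v$. Since $E(H-v)$ is a flat, so is $F_v$. Thus $e\in F_v$ exactly when all ends of $e$ lie in $V(F_v)$. ∎

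In a presentation, $\deg(v)=d(v)+\tau(v)$, where $\tau(v)=r(M)-1-r(E(H-v))$. In a graph, $\tau(v)$ counts the components of $H-v$ that are trees. A non-empty set $T\subseteq V-v$ is *deficient for* $v$ if it meets fewer than $|T|$ edges of $H-v$. By Hall's theorem, such a set exists exactly when $\tau(v)>0$. A minimal deficient set $T$ meets exactly $|T|-1$ edges of $H-v$, and each of them has at least two ends in $T$.

**Proposition 2.2.** *The following operations on a presentation preserve the matroid:*

1. *adding $v$ to an edge in $A_v$;*
2. *dropping $v$ from an edge that meets a minimal deficient set for $v$.*

*Proof.* The first is the Bondy–Welsh lemma. After the second, the deficient set $T$ meets exactly $|T|$ edges avoiding $v$, and these can be matched onto $T$. They are therefore coloops among the edges avoiding $v$, and the lemma applies again. ∎

Since $|V|=r(M)$, every deficient set for $v$ meets an edge at $v$. Hence every transversal matroid has a *minimal* presentation, meaning one with $\tau\equiv0$.

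### 2.3 Two counts

For tame $M$, define
$$\ell(M)=2|E|-\sum_v d(v)+k(r^*(M)+1).$$
For transversal $M$, also define
$$\Psi(M)=\sum_e\min(2,\lambda(e))-\sum_v d(v).$$
An element $e$ is *fixed* if $\lambda(e)=1$. A loop of a presentation is *movable* if it is not fixed; Proposition 2.2 turns such a loop into a link. The *excess* of a presentation is the sum, over its hyperedges, of the number of ends minus two. Counting incidences gives
$$\Psi=\#\{\text{movable loops}\}+\sum_v\tau(v)-\text{excess}. \tag{2}$$
For a loopless matroid, the same formula with all loops counted gives $\ell$. In particular, bicircular matroids have $\ell\ge\Psi\ge0$.

Say that $a$ *sits at* $t$ if $\Lambda(a)=\{v:v\ge t\}$.

**Proposition 2.3.** *Let $M$ be transversal. An element $a$ sits at $t$ if and only if it is a loop at $t$ in some presentation $H$. In that case:*

1. *$H$ may be chosen so that $t$ is incident with all of $A_t$.*
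2. *The vertex set of $M/a$ is $V-t$, with cores $F_v-a$ and with $d$ unchanged.*
3. *Any presentation of $M/a$ becomes one of $M$ when $t$ and the loop $a$ are restored, with $t$ incident with the same edges as in $H$.*
4. *If $\lambda(a)\ge2$, then*
$$\Psi(M/a)=\Psi(M)+d(t)-2-|\{e\in A_t-a:\lambda(e)=2\}|.$$

*Proof.* A loop at $t$ sits at $t$ by Proposition 2.1. Conversely, suppose $a$ sits at $t$. Make $a$ a loop at $t$, and give every other $e$ the ends $\Lambda(e)$. Circuits remain dependent by (1). If $I$ is independent and contains $a$, then either $t\notin\Lambda(I-a)$ or $\Lambda(I-a)=\Lambda(I)$. In both cases $I$ has at least $|I|$ ends. This proves the equivalence and part 1.

Part 2 follows from the presentation $H/a$, and part 4 follows from part 2.

In part 3, the ends of each $e$ lie in $\Lambda(e)$, so circuits are dependent. Let $I$ be independent in $M$. If $I$ avoids $t$, it does not span $a$, so it is independent in $M/a$. Otherwise it has at least $1+r_{M/a}(I-a)\ge|I|$ ends. ∎

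### 2.4 Graphs

Let $G$ be a graph for $M$ and let $F$ be a cyclic flat. Relative to $F$, an edge outside $F$ is *outer* if it meets $V(F)$, and *inner* otherwise. The set of inner edges is skew to $F$. Outer edges become loops when $F$ is contracted, so there are at most $\ell(M/F)$ of them.

The edges of $G-v$ outside $F_v$ are independent in $M/F_v$. Hence a connected subgraph $K$ with vertices in $D_v-v$ satisfies
$$(\text{cycle rank of }K)+\#\{\text{edges from }K\text{ to }V(F_v)\}\le1. \tag{3}$$

**Lemma 2.4.** *If $v,v'$ are incomparable vertices of a graph and $U=D_v\cap D_{v'}$, then $\sum_{u\in U}\deg(u)\le2|U|$.*

*Proof.* We have $V-U=V(F_v)\cup V(F_{v'})$. By (3), a component of $G[U]$ is either a tree left by at most two edges, or is unicyclic and left by none. ∎

Call $e\in A_v$ *claimed* if $e\in A_z$ for some $z$ incomparable with $v$.

**Lemma 2.5.** *Let $v$ be a vertex of a bicircular matroid, with $d(u)\ge3$ for all $u\in D_v$. If $t\in D_v-v$ is regular, then at most one element of $A_t$ is claimed. If $D_v$ is a tied pair, then at most two elements of $A_v$ are claimed.*

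*Proof.* If $z$ is incomparable with $v$, then $D_z\cap D_v=\emptyset$ by Lemma 2.4. So a claimed edge joins $D_v$ to $V(F_v)$. Apply (3) to $t$, or to each vertex of the tied pair. ∎

**Lemma 2.6.** *Let $G$ be a 2-connected graph for a cosimple matroid $M$. Suppose $G$ has at least three vertices, at least nine edges, no movable loop, and at most two loops at each vertex. Then $\Psi(M)\le1$, and at least $3+\Psi(M)$ links have $\lambda=2$.*

*Proof.* Call such links *plain*, and call a vertex with empty core an *apex*. By (2), $\Psi$ counts the vertices $v$ for which $G-v$ is a tree.

Suppose $G-v$ is a tree. There are at least four links at $v$. For $w\ne v$, each $j$-vertex component of $G-\{v,w\}$ sends at least $j+1$ links to $v$. Thus $\Psi=1$, and every link at $v$ in $G-w$ lies on a cycle there. So the links at $v$ are plain unless some $G-w$ is unicyclic. In that event $G$ has three vertices and at least six $vw$-links, and these are plain.

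Now let $\Psi=0$. If $w$ is not an apex, then $D_w-w$ induces a forest, each of whose trees is joined to $V(F_w)$ by one edge. A $j$-vertex tree sends at least $j+1$ links to $w$, and every vertex of degree one in $G-w$ forms a digon with $w$.

If there are two apices, each has degree $r^*(M)+1$. Since $\sum(\deg-2)\le 2r^*(M)$, the other vertices meet at most six edges. There are no loops, so at least three links join the apices. These are plain.

If $v$ is the only apex, then $G-v$ is unicyclic. There are at least $|V|-1$ links at $v$, and hence at least four, since $G$ has at least nine edges. For $w\ne v$ the core $F_w$ meets $v$, so $D_w$ avoids $v$. Thus $w$ can be irregular only if $D_w=\{t,w\}$, the cycle of $G-v$ is a $tw$-digon, and $t$ has degree three. A link at $v$ that is not plain is the third edge of such a $t$. There is at most one, as otherwise $v$ would have only two links.

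If there is no apex, all edges in digons are plain. We may assume that some $w$ is irregular and that there is just one digon, say $tw$. Only $t$ and $w$ can then be irregular. If $t$ is regular, a third link at $w$ is plain. Otherwise both have degree three, and 2-connectivity gives $D_t=D_w=\{t,w\}$. Only their third edges can fail to be plain, and $G$ has a further link. ∎

## 3 Connectivity and single-element minors

From now on, $N$ is an excluded minor with ground set $E$, rank $r$, corank $r^*$, and $n=|E|\ge10$. We write $G_f$ for a graph for $N\backslash f$, and $\Gamma_g$ for a graph for $N/g$.

**Lemma 3.1** ([5, Lemma 2.2]). *Every excluded minor for the class of bicircular matroids is vertically 3-connected and has no parallel class with more than two elements.*

A non-bicircular matroid of rank at most two has a non-bicircular restriction consisting of three parallel pairs, so $r\ge3$. It follows that $N$ is cosimple and that no triad is a triangle. Also, no presentation of $N$ has a *cut vertex*: a vertex $v$ such that $V-v$ splits into two non-empty sets with no edge meeting both. These statements remain true after deleting one element of a parallel pair.

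A *circuit vertex* is a vertex whose core is a circuit.

**Lemma 3.2.** *The matroid $N$ is tame, and its cores are proper flats. Moreover:*

1. *Each $v\notin\Lambda(g)$ is a vertex of $N/g$, with core $F_v-g$ and with $D_v$ and $d(v)$ unchanged.*
2. *Each $f$ lies in the cores of at least $k$ circuit vertices. Discarding any $k$ of these leaves the vertex set of $N\backslash f$, with cores $(F_v-f)^\circ$. If $f\in A_v$, then $D_v$ is unchanged and $d(v)$ falls by one. Otherwise $d(v)$ is unchanged. Consequently*
$$\ell(N\backslash f)=\ell(N)+\lambda(f)-2.$$
3. *Every non-empty independent set $I$ satisfies $|\Lambda(I)|\ge|I|+k$.*

*Proof.* For non-empty cyclic $Y$, the matroid $N/Y$ is bicircular. So $\beta_N(Y)=\beta_{N/Y}(\emptyset)$ is non-negative, and is zero if $N/Y$ has a loop. The same identity gives $\beta_{N/g}(Y-g)=\beta_N(Y)$ for $g\in Y$, which proves part 1.

A cyclic subset of $E-f$ lies in $Y$ exactly when it lies in $(Y-f)^\circ$. Hence $\beta_{N\backslash f}(X)$ is the sum of $\beta_N(Y)$ over those $Y$ with $(Y-f)^\circ=X$. Since $\beta_{N\backslash f}(\emptyset)\ge0$, part 2 follows.

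For part 3, choose $x\in I$. The vertices outside $\Lambda(I)$ are vertices of $\Gamma_x$ that meet no edge of the independent set $I-x$. Thus $r+k-|\Lambda(I)|\le r-|I|$. ∎

By part 3 and (1), a set $I$ is independent exactly when $|\Lambda(Y)|\ge|Y|+k$ for all non-empty $Y\subseteq I$. In particular, **$N$ is transversal if and only if $k=0$.**

**Lemma 3.3.** *Suppose $D_u,D_v,D_w$ are pairwise disjoint and $e\in A_u\cap A_v\cap A_w$. Then $e$ is the only element of this intersection, and $A_u\cup A_v\cup A_w=E$.*

*Proof.* Otherwise delete a second element of the intersection, or contract an element outside the union. In a graph for the result, $e$ has an end in each of three disjoint sets. ∎

## 4 Irregular vertices

*Throughout this section, assume that every core of $N$ has rank at least two.*

A *fan* is a loopless graph of minimum degree at least three with a vertex $v$ whose deletion leaves a tree on at least two vertices. Deleting any other vertex leaves a connected graph with a cycle. Hence the matroid of a fan has $\ell=1$.

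**Lemma 4.1.** *If $v$ is irregular, then one of the following holds.*

- *(a) $D_v$ is a tied pair, and $N/F_v\cong U_{2,m}$ with $m\ge4$.*
- *(b) All vertices in $D_v-v$ are regular. There is a graph $J$ for $N/F_v$ on $D_v$ such that $J-v$ is a forest, and no tree of this forest meets every edge of $J$.*

*Proof.* Write $F,A,D$ for $F_v,A_v,D_v$. Vertical 3-connectivity gives $r(A)\ge|D|+2$. For $g\in F$, counting outer edges in $\Gamma_g$ gives $r(A\cup g)\le|D|+1+\ell(N/F)$. Thus $\ell(N/F)\ge1$. If equality holds, then $A$ spans $N$ and $r(F)=2$.

**Claim.** *No graph for $N/F$ is a fan.*

*Proof of Claim.* Consider a matroid with a rank-two cyclic flat whose complement is spanning and whose contraction is represented by a fan. It is not bicircular, since a graph for it would need two outer edges. If the claim fails, $N$ has this property. We find a proper minor that retains it.

If the tree has at least three vertices, contract a tree edge. Otherwise $r=5$. If $|A|\ge6$, then $A$ contains a circuit of $N$. This circuit is dependent in the fan, so it contains a link belonging to a set of at least three links with the same ends. Delete that link. If $|A|=5$, then $|F|\ge5$, and we delete all of $F$ except a triangle. ∎

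Suppose $v$ is tied. Two vertices of $N/F$ then have $d=r^*(N/F)+1$. Since $\sum_{u\in D}(d(u)-2)=2r^*(N/F)-\ell(N/F)$, we obtain $|D|+\ell(N/F)\le4$. If $|D|=3$, a minimal graph for $N/F$ has exactly one loop. Adding one of the tied vertices to that loop gives a fan, a contradiction. So (a) holds.

Suppose $v$ is not tied. By Proposition 2.2, choose a graph $J$ for $N/F$ with all loops at $v$. Every bicycle of $J$ meets $v$, and $J-u$ contains a bicycle for each $u\ne v$.

Assume that a component $K$ of $J-v$ has a cycle, and let $E_K$ be the set of edges meeting $K$. Contract a spanning tree of $J-K$ to obtain $J_0$. For $u\in K$, the component of $J_0-u$ containing $v$ has a bicycle. No other component is a tree, since a tree would send three edges to $u$ and create a bicycle in $K$. Thus $J_0$ has $\tau\equiv0$ and no movable loop, so $\Psi(B(J_0))=0$.

The edges in $E_K$ are links of $J_0$. By (2), none is a loop in any graph for $B(J_0)$, and hence none is a loop in any graph for $N/F$. They are therefore inner in $\Gamma_g$ for all $g\in F$, giving $r(E_K\cup g)\le|K|+2$. As $r(E_K\cup F)\ge|K|+3$, it follows that $r(E_K)\le|K|+1$. But $r(E-E_K)\le r-|K|$, contrary to Lemma 3.1.

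So $J-v$ is a forest. For $t\ne v$, the graph $J-t$ is connected, has minimum degree at least two, and contains a bicycle. Hence $t$ is regular. The Claim gives the last assertion of (b). ∎

In particular, no vertex outside $D_v$ is above an irregular vertex $v$.

**Lemma 4.2.** *If $v,v'$ are incomparable, then $D_v\cap D_{v'}=\emptyset$.*

*Proof.* Suppose $t$ lies in both. Then Lemma 4.1(b) applies to $v$ and $v'$, and $t$ is regular. Put $C=A_t$. Applying Lemma 2.4 to the graphs $\Gamma_g$ shows that $F_v\cap F_{v'}=\emptyset$.

If $f\notin C$, then in $G_f$ the vertex $t$ has degree at least three and every vertex has degree at least two. So $v,v'$ cannot survive as incomparable vertices. Their cores are disjoint, so one of the cores is a circuit containing $f$. Thus $E$ is the disjoint union of $C$ and the two circuits $F_v,F_{v'}$. It follows that $D_v\cap D_{v'}=\{t\}$. Applying Lemma 2.4 to $G_a$, with $a\in C$, shows that $C$ is a triad.

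Suppose $u\in D_v-\{t,v\}$, and take $e\in A_u-C$. Then $e\in F_{v'}$. Contracting the link $e$ of $J$ creates no cycle avoiding $v$, so $F_v$ is a core of $N/e$. In $\Gamma_e$, the vertex $t$ lies below incomparable vertices with cores $F_v$ and $F_{v'}-e$, contrary to Lemma 2.4. Therefore $D_v=\{t,v\}$, and similarly $D_{v'}=\{t,v'\}$.

Both circuits now have $r-1$ elements, so $n=2r+1$ and $r\ge5$. Fix $a\in C$. In $G_a$, every edge of the bicycle $F_v$ meets $v'$. Such a bicycle has at most four edges. So $r=5$, and $F_v$ consists of digons from $v'$ to two vertices $s_1,s_2$. Likewise $F_{v'}$ consists of digons from $v$ to $s_1,s_2$. Since $v$ and $v'$ have degree at least $r^*-1=5$, the remaining edges are $tv$ and $tv'$. Hence $\ell(N\backslash a)=0$.

If $k=0$, then $\lambda(a)\ge3$, while $\lambda(h)\le2$ for $h\in F_v$. Lemma 3.2 gives $\ell(N\backslash h)<0$, which is impossible.

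If $k>0$, let $w$ be a vertex discarded in forming $G_a$. For every choice of $a\in C$, only $v$ and $v'$ have cores of nullity at most one in $G_a$. So $w$ is discarded for every choice, and $C\subseteq F_w$. As $C$ is not a circuit, $1\le|F_w-C|\le2$.

The vertices $s_1,s_2$ are regular in $N$, and $D_w$ avoids $t,v,v'$. By Lemma 3.3, if $F_w$ misses a digon at $s_i$, then $s_i\le w$. It misses at least two digons, so $w$ is irregular and $|F_w-C|=1$. It then misses three digons, so $s_1,s_2\le w$. This forces $F_w\subseteq C$, a contradiction. ∎

**Lemma 4.3.** *In Lemma 4.1(b), let $T$ be a tree of $J-v$ with at least two vertices, and let $E_T$ be the set of edges meeting it. For some $c\in E_T$, the set $E_T-c$ is cyclic in $N$, has rank $|T|+1$, and is skew to $F_v$.*

*Proof.* The restriction $N|(F_v\cup E_T)$ is proper, and contracting $F_v$ in it gives the matroid of a fan. A graph for the restriction therefore has at most one outer edge. Deleting any one edge of a fan leaves a spanning cyclic set. ∎

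A *bundle* at an irregular vertex $v$ is a set $C=A_t$, where either $t$ is tied with $v$, or $t$ is an isolated vertex of $J-v$. Its *capacity* $\kappa$ is two in the first case and one in the second. In both cases $C$ is uniform of rank two in $N/F_v$, and $|C|=d(t)+\kappa-1\ge\kappa+2$.

For $x\in C$, put $\operatorname{out}(x)=\Lambda(x)-D_v$. Thus $x$ is claimed exactly when $\operatorname{out}(x)\ne\emptyset$.

**Lemma 4.4.** *Let $C$ be a bundle at $v$ of capacity $\kappa$.*

1. *For each $g\in F_v$, all but at most $\kappa$ elements $x\in C$ satisfy $\operatorname{out}(x)\subseteq\Lambda(g)$.*
2. *If $|C|=\kappa+2$, the sets $\operatorname{out}(x)$ are pairwise disjoint.*

*Proof.* Part 1 is Lemma 2.5 applied to $N/g$. In part 2, any three elements of $C$ form a triad. If $z$ lay in two of the sets, orthogonality would give $F_z\cap C=\emptyset$. Then $t\le z$, contrary to Lemma 4.2. ∎

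## 5 A large excluded minor is transversal

In this section we assume $k\ge1$ and derive a contradiction. All cores are now non-empty.

**Lemma 5.1.** *$N$ is simple.*

*Proof.* Suppose $x,x'$ are parallel, and let $G=G_{x'}$. If $x$ were a loop in some presentation of $B(G)$, duplicating it would present $N$. So, by Proposition 2.3, $x$ is a link with incomparable ends $p,q$. There is thus a bicycle $B_p$ meeting $p$ but not $q$, and a bicycle $B_q$ meeting $q$ but not $p$.

After any other edge is deleted or contracted, $x$ can be represented as a loop, so $p,q$ become comparable. Hence $E(G)=B_p\cup B_q\cup x$, and every edge meets $p$ or $q$. All edges of $B_p$ therefore meet $p$, so $|B_p|\le4$, with equality only for two digons. The same holds for $B_q$.

Since $G$ has at least nine edges and minimum degree at least three, it has two further vertices, each joined by a digon to both $p$ and $q$. Deleting an edge of a digon leaves a loopless graph with $\tau\equiv0$. Its matroid has $\ell=0$, so $x$ is not a loop in any graph for it. This is a contradiction. ∎

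The results of Section 4 therefore apply.

**Lemma 5.2.** *If $e\in A_v$, then $|\Lambda(e)-D_v|\ge k$.*

*Proof.* The cyclic set $F_v$ has $r(F_v)$ vertices in $\Gamma_e$, and they include all of $\Lambda(F_v)-\Lambda(e)$. But $\Lambda(F_v)=V-D_v$ has $r(F_v)+k$ members. ∎

**Lemma 5.3.** *No two circuits of $N$ are skew.*

*Proof.* Suppose $X,X'$ are skew circuits with $r(X)\ge r(X')$. By (1), $K=\Lambda(X)\cap\Lambda(X')$ has $k$ members. The set $R=E-(X\cup X')$ is non-empty. For $f\in R$, the two circuits are vertex-disjoint in $G_f$, however the discarded vertices are chosen. So $K$ is exactly the set of circuit vertices whose cores contain $f$.

Fix $w\in K$. An element of $X-F_w$ lies in the core of a circuit vertex $v\notin K$. This core avoids $R$, so $F_v=X$. Similarly $X'=F_{v'}$ for some $v'$. By Lemma 4.2, the sets $D_v,D_{v'},K$ partition $V$. Also $|D_v|=r(X')$ and $|D_{v'}|=r(X)$.

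Since $\Lambda(X')=D_v\cup K$, Lemma 5.2 gives $K\subseteq\Lambda(e)$ for each $e\in X'$. The same holds for $e\in X$. So every vertex of $K$ has core $R$. Lemmas 4.1 and 4.2 give $D_w=K$ and $k\le2$. Thus $|R|=r-k+1$ and $n=2r+3-k$, whence $r(X)\ge k+1$.

Fix $t\in D_v-v$, and let $f\in R$. In $G_f$, every edge of $R-f$ joins $V(X')=D_v$ to $V(X)$. By (3), each vertex of $D_v-v$ meets at most one of these edges. So $v$ meets at least $r(X)-k+1\ge2$ of them.

If $u\in D_v-\{t,v\}$ meets one, then its component in $X'-v$ is a tree, again by (3). Hence $X'$ contains two internally disjoint paths from $u$ to $v$, one of which avoids $t$. Consequently every edge of $R-f$ not incident with $t$ lies in a bicycle of $G_f-t$.

We have shown that $|(R-f)\cap A_t|\le1$ for every $f\in R$. As $|R|\ge3$, it follows that $|R\cap A_t|\le1$. Since $R$ is a circuit and $F_t$ is a flat, $R\subseteq F_t$. This contradicts $D_w=K$. ∎

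**Lemma 5.4.** *Every vertex is regular.*

*Proof.* By Lemmas 4.3 and 5.3, all trees in Lemma 4.1(b) are single vertices. So every irregular vertex has a bundle. Suppose $C=A_t$ is a bundle at $v$ of capacity $\kappa$, and put $F=F_v$.

**Claim 1.** $|C|=\kappa+2$.

*Proof of Claim.* Suppose $C$ is larger. For each $g\in F$, (3) gives a triple $Y_g\subseteq C$ of inner edges of $\Gamma_g$. It is a triangle of $N/g$ and of $N/F$. By Lemma 5.3 it is not a triangle of $N$, so $Y_g\cup g$ is a circuit.

If $\kappa=1$, put $F'=F$. If $\kappa=2$, then $|C|=5$, since otherwise $G_f$ has three inner edges for $f\in C$, contrary to Lemma 5.3. In this case $C$ spans $N$, so $r(F)\le3$ and $|F|\ge5$. Choose $F'$ to be a circuit spanning $F$; one exists because $N|F$ is simple and has no coloops.

In both cases $N|(F'\cup C)$ is a proper restriction. A graph for it has at most $\ell(U_{2,|C|})=2$ outer edges relative to $F'$. For $g\in F'$, the bicycle $Y_g\cup g$ has three vertices, only one of which is in $V(F')$. So $g$ is a loop at an end of an outer edge. This is impossible, since $F'$ has at least three elements and $N$ is simple. ∎

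By Lemmas 4.4 and 5.2, the sets $\operatorname{out}(x)$, for $x\in C$, are disjoint and have at least $k$ members each.

**Claim 2.** *There is only one bundle.*

*Proof of Claim.* Suppose $C'$ is another, at $v'$, and assume its capacity $\kappa'$ is at most $\kappa$. At least $\kappa+1$ elements $a\in C$ have $v'\notin\operatorname{out}(a)$. Fix one.

Contracting $a$ in a graph for $N/F$ shows that $F$ is a core of $N/a$. Thus every $z\notin\operatorname{out}(a)\cup t$ gives a vertex of $N/a$ with core $F_z-a$. The order on these vertices is unchanged, since $F_z=\operatorname{cl}(F_z-a)$.

Any $x\in C'$ with $\operatorname{out}(x)\not\subseteq\operatorname{out}(a)$ remains claimed in $N/a$. (If $t\in\operatorname{out}(x)$, use $v$ in its place.) By Lemma 2.5, at least two elements $x\in C'$ have $\operatorname{out}(x)\subseteq\operatorname{out}(a)$. Varying $a$ gives $2(\kappa+1)\le\kappa'+2$, which is false. ∎

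So $D_v=\{t,v\}$, and all vertices of $Z=V-D_v=\Lambda(F)$ are regular. For $g\in F$, Lemma 4.4 gives distinct $a,b\in C$ with $\operatorname{out}(a)\cup\operatorname{out}(b)\subseteq\Lambda(g)$. By Lemma 3.3, any three of the sets $A_z$ with $z\in\Lambda(g)$ cover $C$. Each of them contains at most one element of $C$. Hence $\operatorname{out}(a)$ and $\operatorname{out}(b)$ are singletons, and $k=1$.

If $\kappa=2$, then $\Lambda(g)$ has no third member. So the elements of $F$ correspond to distinct pairs from a set of at most four vertices. As $|F|\ge6$, we get $N|F\cong M(K_4)$. This matroid has rank three and four cyclic hyperplanes, so it is not bicircular.

Thus $C=\{a,b,c\}$, and $Z$ is the union of its three out-sets. If $|\operatorname{out}(c)|\ge2$, the pair chosen above is $\{a,b\}$ for every $g$. All edges of $F$ then join the same two vertices in $\Gamma_c$. This gives $r(F)=2$ and $|Z|=3$, a contradiction. So all three out-sets are singletons, $r(F)=2$, and $r=4$.

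For $z\in Z$, the core $F_z$ contains two elements of $C$ and at most one of $F$. The cores of the circuit vertices cover $E$, and $t$ is not a circuit vertex. Hence $|F|=3$ and $|A_v-C|\ge4$.

Suppose $Z$ contains $i$ circuit vertices. Their cores have two elements each outside $C$, and together cover $A_v-C$. They also contain at least $i-1$ elements of $F$, because by Lemma 3.3 at most one element avoids all three cores $F_z$. Thus $|A_v-C|\le i+1$. So $i=3$, and each of the four elements of $A_v-C$ lies in exactly one $F_z$. Two of them lie in the same one. This contradicts Lemma 3.3, applied to $v$ and the other two vertices of $Z$. ∎

**Theorem 5.5.** *$N$ is transversal.*

*Proof.* We continue to assume $k\ge1$. Call the cocircuits $A_v$ *stars*. Let $\mathcal C$ be the set of circuit vertices, and put $j=|\mathcal C|-k$. Stars of circuit vertices have $r^*$ elements. The other $r-j$ stars have between $3$ and $r^*-1$ elements.

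Some element lies in three stars. Otherwise Lemma 3.2(3) shows that $k=1$ and $N$ is graphic. Being simple and cosimple, it would then have an $M(K_4)$-minor. Lemma 3.3 now gives $n\le3r^*-2$, so $r^*\ge4$.

Let $\lambda_0=\min_e\lambda(e)$. Lemma 3.2 gives $\ell(N)\ge2-\lambda_0$, while
$$n\lambda_0\le\sum_e\lambda(e)=2n-\ell(N)-k(r-1).$$
Thus $(n-1)(\lambda_0-2)<0$, and so $\ell(N)\ge1$. By the definition of $\ell$,
$$j(r^*-2)+\sum_{u\notin\mathcal C}(d(u)-2)\le2r^*+k-1. \tag{4}$$

**Case 1: $j\ge3$.** By (4), $n\le8+k$. So $k\ge2$ and $|\mathcal C|\ge5$.

No element $e$ lies in four cores of circuit vertices. Otherwise summing degrees in $\Gamma_e$ gives $4(r^*-3)+r-1\le2r^*$, that is, $n+r^*\le13$. In particular $k\le3$.

A star of size three would meet each core of a circuit vertex in at least two elements. This gives at least ten incidences where at most nine are possible. So every star has at least four elements, and (4) gives $n+r\le11+k$. Hence $r\le k+1$. The cores of the circuit vertices cover $E$ at least $k$ times, so
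$$10k\le kn\le(r+k)r\le(2k+1)(k+1).$$
This fails for both $k=2$ and $k=3$.

**Case 2: $j\le2$.** Each element lies in at most $j$ stars of circuit vertices. So Lemma 3.3 gives $n\le3r^*-3$, and $r^*\ge5$.

Since cores are proper, $|\mathcal C|\ge2$. Take distinct $v,v'\in\mathcal C$, and put $Q=A_v\cap A_{v'}$. For $g\in F_{v'}-F_v$, the bicycle $F_v$ of $\Gamma_g$ has at most four edges at $v'$. Therefore $|Q|\ge r^*-4\ge1$, and $j=2$.

Suppose $x,f\in Q$ are distinct. In $G_f$, the edge $x$ joins $v$ and $v'$. A third vertex $u\in\Lambda(x)$ would lie outside $\mathcal C$, and in $G_f$ would be above one of them, say $v$. Then the non-empty cyclic set $(F_u-f)^\circ$ would equal the circuit $F_v$. This is impossible, as $F_u$ and $F_v$ are distinct hyperplanes. So $\Lambda(x)=\{v,v'\}$, and by symmetry $\Lambda(f)=\{v,v'\}$. Then $x,f$ are parallel, a contradiction.

Hence $|Q|=1$, $r^*=5$, and $n\le12$. Three stars of circuit vertices cover twelve elements, and four would cover fourteen. So $k=1$, $n=12$, and $r=7$. Now (4) gives $11\le10$. ∎

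## 6 No large excluded minor is transversal

We now have $k=0$, and every presentation of $N$ contains a hyperedge.

### 6.1 The sign of $\Psi$

**Lemma 6.1.** $\Psi(N)<0$.

*Proof.* Suppose $\Psi(N)\ge0$. We use the following observation twice.

(∗) *Let $T$ be a minimal deficient set for $v$ in a presentation of $N$. Then some hyperedge meets $T$.*

Indeed, otherwise all edges meeting $T$ have their ends in $T\cup v$. There is no cut vertex, so $V=T\cup v$ and the presentation is a graph.

**Claim.** *Some presentation has exactly one hyperedge, and that edge has three ends.*

*Proof of Claim.* By (2), a minimal presentation has a loop $a$, say at $u$. By Proposition 2.3, there is a presentation $H$ in which $a$ is a loop at $u$ and $\Gamma=H/a$ is a graph. Every hyperedge of $H$ has three ends, including $u$. Choose $H$ with the fewest hyperedges, and subject to that the fewest loops. Only $a$ can be a movable loop. So by (2) we are done unless some $v$ has a minimal deficient set $T$.

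The loop $a$ ensures that $u\notin T$. No hyperedge at $v$ meets $T$, since we could drop $v$ from it. By (∗), a hyperedge of $H-v$ meets $T$. Hence $v\ne u$, and $T$ is a tree component of $\Gamma-v$ with at least two vertices. Take two leaves $t_1,t_2$. In $H$, the edges at $t_i$ are one tree edge and at least two links to $v$.

Suppose no other vertex is above $v$. Each $t_1v$-link then has $\Lambda=\{t_1,v\}$. Drop $v$ from one such link $b$. The other $t_1v$-links are loops in $\Gamma_b$. Restoring $t_1$ by Proposition 2.3 gives the required presentation.

Otherwise some $w\ne v$ is above $v$. It must lie on the bicycle formed by a $t_1v$-digon and a $t_2v$-digon, so we may assume $w=t_1$. Since $u$ is not a cut vertex, $\Gamma$ is connected. Hence $\Gamma-t_1$ is connected, and it is unicyclic. It has minimum degree at least two, and only $v$ and the tree neighbour of $t_1$ can have degree two. So $V(\Gamma)=\{v,t_1,t_2\}$, and the tree edge is the only hyperedge of $H$. ∎

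Let $H$ be such a presentation with no movable loop. Let its hyperedge $y$ have ends $p,q,z$, and put $G=H\backslash y$. By (2), some $v$ has a minimal deficient set $T$. By (∗) and Proposition 2.2, $y$ meets $T$ and avoids $v$. Thus $T$ is a union of components of $G-v$ containing $|T|-2$ edges in all, so at least two components are trees. Every component of $G-v$ meets $y$.

Consider hypergraphs on $\{v,p,q,z\}$ consisting of $y$, a $pv$-digon, a $qv$-digon, and one of the following:

- (a) a $zv$-link, together with a second $zv$-link or a loop at $z$;
- (b) two loops at $z$ and one at $v$;
- (c) two loops at $z$, a third $pv$-link, and a third $qv$-link.

In each, the three ends of $y$ are regular, so the matroid is not bicircular. Each has at most nine edges. So none can be obtained from $H$ by deleting edges and contracting links. Note that contractions preserve minimum degree at least three, since $N$ is cosimple.

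Suppose $G-v$ has two components. Both are trees, and we may assume one contains $p$ and the other contains $q,z$. Contract all tree edges except those on the path from $q$ to $z$. Each vertex of the path then has a link to $v$. If the path has internal vertices, contracting one such link at each yields (a). We also obtain (a) if both $q$ and $z$ have two links to $v$.

So we may assume that the only edges of $H$ at $q$ are $y$, a $qz$-link, and a $qv$-link $b$. By Proposition 2.2 we may add $z$ to $b$. Then $\{q\}$ is deficient for $z$, so we drop $z$ from $y$. Deleting $v$ now leaves a tree, so we drop $v$ from $b$. The result is a graph for $N$, a contradiction.

Suppose $G-v$ has three components, those containing $p$ and $q$ being trees. Contract a spanning tree of each. To avoid (a), the vertex $z$ must now have two loops and no link to $v$. To avoid (b), there is no loop at $v$. If either tree had a leaf other than $p$ or $q$, first contracting a link from that leaf to $v$ would create such a loop. So both trees are single vertices. To avoid (c), we may assume $q$ has exactly two links to $v$.

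Let $b$ be one of them, and add $p$ to $b$. Now $\{q,v\}$ is a minimal deficient set for $p$, so we drop $p$ from $y$. Then $\{p\}$ is deficient for $v$, so we drop $v$ from $b$. Again we have a graph for $N$. ∎

### 6.2 Finding two fixed elements

Put $\eta=-\Psi(N)\ge1$. Let $\sigma(f)$ count the fixed elements $x\ne f$ for which $\{x,f\}$ is a cocircuit of some $N|F_w$. These are exactly the elements that cease to be fixed when $f$ is deleted. Since $\Psi(N\backslash f)\ge0$, Lemma 3.2 gives
$$\max(0,\lambda(f)-2)+\sigma(f)\ge\eta\qquad(f\in E). \tag{5}$$

**Lemma 6.2.** *Some fixed element is not in a parallel pair.*

*Proof.* Suppose otherwise. If $f$ is not in a parallel pair, then $\sigma(f)=0$ by orthogonality, so $\lambda(f)\ge2+\eta$.

If $x,x'$ were parallel, choose $G_{x'}$ with no movable loop. Every link other than $x$ would have $\lambda\ge3$, contrary to Lemma 2.6. So $N$ is simple, and $\lambda\ge2+\eta$ everywhere.

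**Case 1: no element sits at a vertex.** A minimal presentation has no loops and no link with comparable ends. Its excess is $\eta$. Writing $s(v)=|D_v|-1$, we have
$$\sum_v s(v)=\sum_e\lambda(e)-\sum_v d(v)\ge(2+\eta)n-(2n+\eta)\ge9\eta.$$

Let $m(v)$ count the edges containing $v$ and another vertex of $D_v$. All of these are hyperedges. Exactly $s(v)$ edges of $A_v$ avoid $v$. Choose $e\in A_v$, if possible with $v$ as its only end in $D_v$. Then $N/F_v/e$ is cosimple and bicircular, has rank $s(v)$, and has at most $s(v)+m(v)$ non-loop elements. Its graph has minimum degree at least three, so $s(v)\le2m(v)$.

A hyperedge with $i$ ends contributes at most $i\le3(i-2)$ to $\sum m(v)$. Hence $\sum s(v)\le6\eta$, a contradiction.

**Case 2: some element $a$ sits at a vertex $t$.** There are two further vertices $v,v'$ above $t$. No element of $N/a$ is fixed, so we may choose $\Gamma=\Gamma_a$ without loops.

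Adding $t$ to the edges of $A_t$ gives a presentation of $N$, which has no cut vertex. Thus $\Gamma$ is connected, and if it has a cut vertex, then each end-block contains an edge of $A_t\subseteq A_v\cap A_{v'}$. End-blocks are cyclic, since $\Gamma$ is loopless with minimum degree at least three. So each would contain both $v$ and $v'$, which is impossible. Therefore $\Gamma$ is 2-connected.

If $r=3$, then $\Lambda(e)=V$ for all $e$. So $N$ properly contains $U_{3,7}$, which has $\Psi=-1$. Hence $r\ge4$ and Lemma 2.6 applies. Put $\psi=\Psi(N/a)\le1$. At least $3+\psi$ links of $\Gamma$ have $\lambda=2$. In $N$, each of them has $\Lambda=\{t,v,v'\}$, as does $a$. So $\eta=1$, and Proposition 2.3(4) gives $d(t)=3+\psi$.

If $t$ is not tied, these $4+\psi$ elements all meet $t$ in a minimal presentation, a contradiction. So $t$ is tied with $v$, say, and $d(v)=3+\psi$. In $\Gamma$ there are $3+\psi$ links from $v$ to $v'$, and by 2-connectivity another link at $v$. Hence $\Gamma-v$ is a tree, and $r^*+1=d(v)\le4$. But a graph with at least nine edges, corank at most three, and minimum degree at least three is cubic. This contradicts $\deg_\Gamma(v)\ge4$. ∎

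Let $x_1$ be given by Lemma 6.2. By (5), there are a fixed element $x_2$ and a vertex $w$ such that
$$\text{every circuit in }F_w\text{ contains both or neither of }x_1,x_2. \tag{6}$$
By orthogonality, $x_2$ is not in a parallel pair either. Write $\Lambda(x_i)=\{u_i\}$. The vertices $u_1,u_2,w$ are distinct. Every core contains $x_1$ or $x_2$, and so has rank at least two. Thus Section 4 applies.

### 6.3 Finding a small minor

**Lemma 6.3.** *Some vertex is irregular.*

*Proof.* Otherwise the only presentation gives each $e$ the ends $\Lambda(e)$, and its excess is $\eta$. By Lemma 3.3, any three ends of a hyperedge include $u_1$ and $u_2$. So there are $\eta$ hyperedges, each with three ends.

If $\eta\ge2$, then (5) applied to $x_1$ gives a fixed element at a third vertex. All hyperedges then have the same three ends, contrary to Lemma 3.3. So there is one hyperedge $y$, with ends $u_1,u_2,z$.

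Let $G$ be the graph obtained by deleting $y$. Every edge of $G$ meets $\{u_1,u_2,z\}$. Deleting any one of these three vertices leaves a cyclic set meeting all the other vertices. It suffices to find a spanning subgraph with this last property and at most eight edges. Together with $y$, it gives a proper non-bicircular restriction of $N$.

Call the remaining vertices *middle* vertices. Each has at least two edges avoiding any given end of $y$. By (6), a middle vertex $s\ne w$ forms no digon with $u_1$ or $u_2$. So it is adjacent to all of $u_1,u_2,z$. If $w\ne z$, then $\{x_1,y,su_1,su_2,sz\}$ contains a circuit violating (6). If $w=z$, two middle vertices would give a 4-cycle that, with $x_1$, violates (6). Thus there is at most one middle vertex.

If there is none, keep $x_1,x_2$, a $u_1u_2$-link, and for each $i$ a three-edge bicycle on $\{u_i,z\}$ containing $x_i$. This uses at most seven edges.

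If the middle vertex is adjacent to all of $u_1,u_2,z$, keep one link to each, together with $x_1,x_2$. For each $i$, also keep a second edge at $z$ in $G-u_i$. This uses at most seven edges.

Otherwise the middle vertex is $w$. If it were not adjacent to $u_2$, there would be links $u_1u_2$ and $u_2z$. With $y$ and $x_1$, these contain a circuit violating (6). By symmetry, $w$ is adjacent to both $u_1$ and $u_2$, and it forms a digon with each. The vertex $z$ has two edges in $G-u_2$, and by (6) both are loops. Keep these loops, the two digons, and $x_1,x_2$. This uses eight edges. ∎

**Lemma 6.4.** *No vertex is irregular.*

*Proof.* Suppose $v$ is irregular, and put $F=F_v$.

First suppose a tree $T$ in Lemma 4.1(b) has at least two vertices. By Lemma 4.3 and (1), $\Lambda(E_T-c)=T\cup v$. So $T$ has a leaf $t$ all of whose links to $v$ in $J$ have $\Lambda=\{t,v\}$ in $N$. By Proposition 2.3(4), contracting one of them leaves $\Psi$ negative, which is impossible. The same calculation applies to a bundle with at most $\kappa$ claimed elements. Thus all trees are single vertices, and every bundle has more claimed elements than its capacity.

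Let $C=A_t$ be a bundle at $v$. If $w=t$, then the cyclic set $F\subseteq F_w$ contains one of $x_1,x_2$, and hence both. We may then replace $w$ by $v$. So assume $w\ne t$.

**Claim.** *Some element of $C$ is unclaimed.*

*Proof of Claim.* Suppose $v\notin\{u_1,u_2\}$. For each $i$, Lemma 4.4 shows that all but at most $\kappa$ claimed elements have out-set $\{u_i\}$. So both of these out-sets occur, and at most $2\kappa$ elements are claimed. If four are claimed, each out-set occurs twice, and Lemma 4.4(2) gives $|C|\ge5$. The claim follows in this case.

Suppose instead that $v=u_1$, say. Then $\kappa=1$, and all but at most one claimed element have out-set $\{u_2\}$. Three such elements would form a circuit with $x_1$, contrary to (6). If there are two, Lemma 4.4(2) gives $|C|\ge4$. Again some element is unclaimed. ∎

Let $a\in C$ be unclaimed, so that $a$ sits at $t$, and put $\Gamma=\Gamma_a$. Any other bundle would retain its claimed elements in $N/a$, contrary to Lemma 2.5. So $D_v=\{t,v\}$, and all vertices of $N/a$ are regular. Each edge $e$ of $\Gamma$ therefore has ends $\Lambda(e)-t$. The unclaimed elements of $C-a$ are loops at $v$. The claimed elements of $C$ are links at $v$; call their other ends *targets*. If $\kappa=1$, at least two edges at $v$ lie outside $C$, since $F_t-F$ is cyclic in $N/F$.

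It suffices to find a subgraph $\Gamma'$ with at most eight edges, containing the claimed elements of $C$, such that:

- (i) $\Gamma'-v$ is cyclic and meets every vertex of $\Gamma-v$;
- (ii) for each target $p$, some bicycle of $\Gamma'-p$ meets $v$;
- (iii) if $\kappa=1$, at least two edges of $\Gamma'$ at $v$ lie outside $C$.

Indeed, consider the proper restriction of $N$ to $E(\Gamma')\cup a$. By (i) and (iii), it has $D_v=\{t,v\}$ and $d(t),d(v)\ge3$, with $t$ regular or tied as before. By (i) and (ii), every target is incomparable with $v$. So the restriction violates Lemma 2.5.

By (6), one component $P$ of $\Gamma-w$ consists of $x_1$, $x_2$, and a path from $u_1$ to $u_2$.

**Case 1: $w\ne v$.** Here $\Gamma-w=P$, since otherwise $w$ would be a cut vertex of the presentation with ends $\Lambda(e)$.

If $v\notin\{u_1,u_2\}$, then both $u_i$ are targets, so the path is $u_1vu_2$. Keep $P$ and one $u_iw$-link for each $i$. If $\kappa=1$, also keep two $vw$-links outside $C$. If $\kappa=2$, there is exactly one claimed $vw$-link, and we keep it.

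If $v=u_1$, say, then $u_2$ is a target and the path is a single claimed link. The only other claimed element of $C$ joins $v$ to $w$. Keep that link, $P$, a $vw$-link outside $C$, and two edges forming a bicycle with $x_2$ in $\Gamma-v$.

**Case 2: $w=v$ and $\kappa=1$.** There are two claimed elements of $C$, with targets $u_1,u_2$. By Lemma 4.4, every edge of $F$ meets a target. So $\Gamma-v=P$, and the path has at most two edges. Keep $P$ and the two claimed links.

If the path has an internal vertex, keep a link from it to $v$ and one more edge at $v$ outside $C$. Otherwise keep two edges at $v$ outside $C$. Each $\Gamma-u_i$ is cyclic, so it has an edge at $v$ besides the claimed link. Keeping at most one further edge ensures the same for both graphs $\Gamma'-u_i$.

**Case 3: $w=v$ and $\kappa=2$.** Every link at $v$ is claimed. Either there are three, with $u_1,u_2$ among their targets, or there are four, two to each $u_i$. Each internal vertex of the path is a target, by minimum degree. Each other component of $\Gamma-v$ also contains a target.

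If $\Gamma-v=P$, then $P$ and the links at $v$ have at most seven edges between them. Since $\Gamma$ has at least nine edges, there is a loop at $v$. Keep $P$, those links, and one such loop.

Otherwise there are three links at $v$, the path is a single edge, and $\Gamma-v$ has one other component. It contains the third target $p$. Since presentations of $N$ have no cut vertex, this component consists of $p$ and two loops. Keep $\Gamma-v$ and the three links.

In every case we have kept at most eight edges, and (i)–(iii) hold. ∎

*Proof of Theorem 1.* Suppose $N$ is an excluded minor with at least ten elements. By Theorem 5.5 it is transversal. Lemmas 6.3 and 6.4 then contradict each other. ∎
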